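\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{notation-assumptions}[thm]{Notation-Assumptions}
\numberwithin{equation}{section}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RatCurves}{RatCurves}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\nonimm}{\mathrm{ni}}

\begin{document}

\title[Splitting of families of singular rational curves]
{A short proof of the splitting criterion for families of singular rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Singular rational curves, bend-and-break, ruled surfaces}
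\subjclass{Primary 14J45, Secondary 14J26}

\maketitle
\tableofcontents

\section{Introduction}

This note gives a short proof of Kebekus' splitting criterion
\cite[thm.~2.4]{Keb02a}. The criterion lists three situations in which
a complete family of singular rational curves through a fixed point
must have a reducible or non-reduced member. It underlies the
finiteness of the tangent morphism for rational curves of minimal
degree.

Kebekus first dominates the given family by a family of plane cubics,
built with a relative Hilbert scheme and a sheaf of algebras. He then
finds two disjoint sections of a ruled surface, by a different method
in each situation. He uses the branches of the nodes in the first,
local triviality of cuspidal families and roots of a line bundle in
the second, and the ramification of a double cover in the third. The
approach by plane cubics is outlined again in the survey \cite{KS06}.
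Kebekus' results are also treated in \cite[sect.~3]{CMS02}; our
comparisons refer to the original proof.

We need none of these constructions. On the ruled surface, we take a
power of the equation of the contracted section and form its divided
difference at two points, possibly coincident, which lie over a
singularity. This is a section of a line bundle on the base curve, and
one intersection number forces it to vanish. The vanishing directly
contradicts the hypothesis in the second and third situations, and the
same intersection number settles the first. Since no roots or
ramification points occur, the argument is the same in every
characteristic.

The passage to a ruled surface, the use of a subscheme of length two
over the singularity, and the intersection computation are taken from
\cite{Keb02a}. The closest precedent for the divided difference that
we know is \cite[sect.~6.1]{Keb02b}, where a power of a local equation
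is expanded to show that it descends to a bundle of cubics. Our
contribution is to obtain such a descent globally, for degree reasons.

In the last section we recover Kebekus' bounds for singular curves
through a general point. An example shows that these bounds, unlike
the criterion, need a restriction in positive characteristic.

The ground field is algebraically closed, of any characteristic, and
varieties are integral and separated. Apart from basic scheme theory,
the proof of the criterion uses one classical fact: a curve on a
smooth projective surface which is contracted by a generically finite
morphism has negative self-intersection. See \cite{Mum61} or
\cite[ch.~2]{Bad01}, applied to the Stein factorization.

\section{Families of singular curves}

We begin with the terminology of \cite{Keb02a}.

\begin{notation}
A curve is \emph{immersed} if the differential of its normalization
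map vanishes nowhere. Given a family $\pi:X\to Y$, we write $X_y$ for
$\pi^{-1}(y)_{\red}$. The words ``rational'', ``singular'' and
``immersed'', applied to a fiber, refer to $X_y$.
\end{notation}

\begin{notation}
Let $L$ be a line bundle of degree $k>0$ on an integral singular
rational curve $C$. A point $x\in C$ is \emph{general with respect to
$L$} if it is a smooth point and there is no birational morphism
$\beta:C'\to C$ from a nodal or cuspidal plane cubic with
$\beta^*L\cong\O_{C'}(k\,\beta^{-1}(x))$.
\end{notation}

\begin{thm}[Kebekus]\label{thm:main}
Let $\pi:X\to Y$ be an equidimensional projective morphism of proper
varieties of positive dimension, whose general fiber is an irreducible
singular rational curve. Let $\sigma_\infty\subset X$ be a section,
and let $\gamma:X\to Z$ be a morphism which is generically finite onto
its image and contracts $\sigma_\infty$ to a point. Let $L\in\Pic(X)$
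have degree $k>0$ on the fibers. Consider the condition
\begin{itemize}
\item[$(*)$] for some closed point $y\in Y$, the curve $X_y$ is
irreducible and the point $\sigma_\infty\cap X_y$ is general with
respect to $L|_{X_y}$.
\end{itemize}
In each of the following cases, some fiber of $\pi$ is reducible or
fails to be generically reduced:
\begin{enumerate}
\item every fiber is immersed;
\item no fiber is immersed, and $(*)$ holds;
\item $k=2$, and $(*)$ holds.
\end{enumerate}
\end{thm}

The original statement also asks that $\gamma$ be finite away from
$\sigma_\infty$ and that the fiber in $(*)$ be reduced. We will not
need this. Case (1) is older; Kebekus refers to \cite[sect.~2]{CS95}.

\begin{assumptions}
For the rest of this section we suppose that we are in one of the
three cases, and that every fiber is nevertheless irreducible and
generically reduced. We fix a closed point $y\in Y$, which is
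arbitrary in case (1) and as in $(*)$ otherwise.
\end{assumptions}

\subsection{Reduction to a ruled surface}

The first step is standard: we normalize the family over a curve and
mark three points on its generic fiber.

\begin{prop}\label{prop:ruled}
There are a smooth projective curve $T$, a finite morphism $g:T\to Y$
with $y\in g(T)$, a $\P_1$-bundle $\rho:S\to T$, a finite morphism
$\eta:S\to X$ over $g$, and sections $\sigma,A,B\subset S$, not
necessarily distinct, such that:
\begin{itemize}
\item[(a)] $\eta_t:S_t\to X_{g(t)}$ is the normalization for every
closed point $t\in T$;
\item[(b)] $\eta(\sigma)\subset\sigma_\infty$ and $\sigma^2<0$;
\item[(c)] on the subscheme $D:=A+B$ we have $\eta|_D=j\circ\rho|_D$
for a morphism $j:T\to X$;
\item[(d)] $A=B$ in case (2).
\end{itemize}
\end{prop}

\begin{proof}
Let $T$ be the normalization of an irreducible curve joining $y$ to a
general point of $Y$, and put $W:=(X\times_YT)_{\red}$. The fibers of
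the proper morphism $W\to T$ are irreducible, generically reduced
curves. Hence $W$ is an integral surface, flat over $T$, and smooth at
the generic point of each fiber. Its normalization $S\to W$ is an
isomorphism near these points. Thus $S_t$ is irreducible, generically
reduced and birational to $X_{g(t)}$. It is even reduced, being a
Cartier divisor on a normal surface.

The normalization of the reduced geometric generic fiber is defined
over a finite extension of the function field of $T$. Starting with a
suitable finite cover of $T$, we may therefore assume that the generic
fiber of $S\to T$ is smooth. Then the general fiber is $\P_1$, so all
fibers are integral of arithmetic genus zero. This gives the
$\P_1$-bundle and (a).

Let $K$ be an algebraic closure of the function field of $T$. The
finite morphism $S_K\to X\times_Y\Spec K$ is not a closed embedding,
and in case (2) it is not unramified, since either property would
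spread to the general closed fiber. So it maps some divisor of degree
two on $S_K$ to a reduced point, and in case (2) we can take this
divisor to be a double point. Choose also a point of $S_K$ over
$\sigma_\infty$. After pulling $S$ back to a finite cover of $T$, the
divisor extends to a sum of sections $A+B$, and the point to a section
$\sigma$. The generically finite morphism $\gamma\circ\eta$ contracts
$\sigma$, so $\sigma^2<0$.

Finally, let $j$ be the restriction of $\eta$ to $A\cong T$. The
morphisms $\eta|_D$ and $j\circ\rho|_D$ agree on the generic fiber of
$D\to T$. They are equal because $D$ is flat over $T$ and $X$ is
separated.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}

A line bundle on $S$ of degree zero on the fibers comes from $T$. We
may thus fix an isomorphism $\O_S(k\sigma)\cong\eta^*L\otimes\rho^*N$
with $N\in\Pic(T)$. By (c), it restricts to
\begin{equation}\label{eq:M}
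\O_S(k\sigma)|_D\cong(\rho|_D)^*M,\qquad M:=j^*L\otimes N.
\end{equation}
The next lemma is a quantitative form of \cite[lem.~2.9]{Keb02a}.

\begin{lem}\label{lem:numerical}
We have $\sigma\cdot A=\sigma\cdot B$ and $A\cdot B>2\,\sigma\cdot B$.
\end{lem}

\begin{proof}
By \eqref{eq:M}, $k\,\sigma\cdot A=\deg M=k\,\sigma\cdot B$. The
classes $A-\sigma$ and $B-\sigma$ come from $T$, so their product is
zero. Hence $A\cdot B=2\,\sigma\cdot B-\sigma^2$, and $\sigma^2<0$.
\end{proof}

We now define the divided difference. Let $s$ be a section of
$\O_S(\sigma)$ with divisor $\sigma$. By \eqref{eq:M}, the restriction
of $s^k$ to $A\cong T$ is a section $m$ of $M$, and we can subtract its
pull-back from $s^k|_D$. The result vanishes on $A$. The ideal sheaf
of $A$ in $D$ is $\O_S(-A)/\O_S(-A-B)=\O_B(-A)$, whether or not $A=B$.
We obtain
$$
\delta:=s^k|_D-(\rho|_D)^*m\ \in\ H^0\bigl(B,\O_B(k\sigma-A)\bigr).
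$$

\begin{lem}\label{lem:delta}
In cases (2) and (3), $\delta\neq0$.
\end{lem}

\begin{proof}
Choose $t\in T$ over $y$, and put $x:=\sigma_\infty\cap X_y$. Collapse
the length two subscheme $D_t\subset S_t\cong\P_1$ to a point. This
gives a nodal or cuspidal cubic $C'$, whose local ring at the
singularity consists of the rational functions that are regular along
$D_t$ and constant on $D_t$. By (c), $\eta_t$ factors through a
birational morphism $\beta:C'\to X_y$.

Regard $s^k|_{S_t}$ as a section of $\eta_t^*L$. Its only zero has
order $k$ and lies over the smooth point $x$, hence outside $D_t$. If
$\delta=0$, its coefficient with respect to a frame of $L$ near $j(t)$
is a non-zero constant on $D_t$. It is then a section of $\beta^*L$
with divisor $k\,\beta^{-1}(x)$, contrary to $(*)$.
\end{proof}

\subsubsection{Proof of case (1)}

If $A$ and $B$ met over $t$, then $D_t$ would be a tangent vector,
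which $\eta_t$ kills by (c). So $A$ and $B$ are disjoint. At least one
of them differs from $\sigma$, whence
$\sigma\cdot A=\sigma\cdot B\geq0$. Lemma~\ref{lem:numerical} now
gives $A\cdot B>0$, a contradiction.\qed

\subsubsection{Proof of case (2)}

Here $A=B$, so locally $\O_D=\O_T[\varepsilon]/(\varepsilon^2)$, where
$\varepsilon$ is an equation of $A$. In local frames of $L$ and $N$ we
have $s^k=uz^k$, with $u$ a unit and $z$ an equation of $\sigma$. On
$D$, write $u=u_0+u_1\varepsilon$ and $z=z_0+z_1\varepsilon$. Then
$$
\delta=uz^k-u_0z_0^k=z_0^{k-1}\,(u_1z_0+ku_0z_1)\,\varepsilon .
$$
Thus the non-zero section $\delta$ is divisible by $s^{k-1}|_B$. The
quotient is a non-zero section of $\O_B(\sigma-A)$. But
$B\neq\sigma$, as we saw in the proof of lemma~\ref{lem:delta}, so
lemma~\ref{lem:numerical} gives
$(\sigma-A)\cdot B<-\sigma\cdot B\leq0$, a contradiction.\qed

\subsubsection{Proof of case (3)}

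Here $\delta$ is a non-zero section of $\O_B(2\sigma-A)$, which has
negative degree by lemma~\ref{lem:numerical}. This contradiction
completes the proof of theorem~\ref{thm:main}.\qed

\section{Applications}

\subsection{Singular curves through a general point}

For completeness we deduce \cite[thm.~3.3]{Keb02a}, following the
dimension count given there. For the parameter spaces, see
\cite[II.2]{Kol96}.

\begin{notation-assumptions}\label{ass:H}
Let $X$ be a projective variety and $H\subset\RatCurves^n(X)$ an
irreducible, locally closed subvariety. It is quasi-projective and
carries a $\P_1$-bundle $\pi:U\to H$ with a morphism $\iota:U\to X$,
which maps each fiber birationally onto the corresponding curve. Any
one curve occurs only finitely often. For $G\subset H$ and $x\in X$,
put $G_x:=G\cap\pi(\iota^{-1}(x))$. We assume that $\iota$ is dominant
and that $H_x$ is proper for all $x$ in a dense open set
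$X^\circ\subset X$. The closed subsets of non-immersed and of singular
curves are written $H^{\nonimm}\subset H^{\Sing}\subset H$.
\end{notation-assumptions}

\begin{thm}[Kebekus]\label{thm:bounds}
Let $L\in\Pic(X)$ have degree $k>0$ on the curves of $H$, where $k$ is
invertible in the ground field. Then for general $x\in X$:
\begin{enumerate}
\item $\dim H^{\Sing}_x\leq1$. Only finitely many curves of $H$ are
singular at $x$, and these are immersed.
\item If $k=2$, then $H^{\Sing}_x$ is finite and no curve of $H$ is
singular at $x$.
\end{enumerate}
\end{thm}

\begin{proof}
A complete curve in $H_x$ yields a family as follows. Let $Y$ be the
normalization of a curve in $\iota^{-1}(x)$ lying over it, and let
$X'$ be the image of the finite morphism $U\times_HY\to X\times Y$.
By Nakayama's lemma, $U\times_HY\to X'$ is an isomorphism near the
generic point of each fiber. So the fibers of $X'\to Y$ are
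irreducible and generically reduced. The projection $X'\to X$ is
generically finite and contracts the section $\{x\}\times Y$. Hence no
complete curve in $H^{\Sing}_x$ can fall under one of the cases of
theorem~\ref{thm:main}.

Next, on a singular curve $C$ of $H$, all but finitely many points are
general with respect to $L$. Indeed, the normalization of $C$
contracts only finitely many subschemes of length two, so there are
finitely many $\beta:C'\to C$ up to isomorphism. The smooth locus of
$C'$ is identified with $\Pic^1(C')$, and multiplication by $k$ has
finite kernel on $\Pic^0(C')$, which is $\mathbb G_m$ or
$\mathbb G_a$.

Let $G$ be a component of $H^{\nonimm}$ or of $H^{\Sing}$ such that
$U_G:=\pi^{-1}(G)$ dominates $X$. The other components have no curves
through a general point. Put $d(G):=\dim U_G-\dim X$; this is
$\dim G_x$ for general $x$.

We claim that $d(G)=0$ if $G\subset H^{\nonimm}$ or $k=2$. Choose a
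curve $C$ of $G$ which meets $X^\circ$, and a point
$x'\in C\cap X^\circ$ which is general with respect to $L|_C$. If
$d(G)>0$, no fiber of $U_G\to X$ has an isolated point. Then $G_{x'}$
contains a complete curve through $[C]$, which is excluded by case (2)
or (3) of theorem~\ref{thm:main}. This proves the claim.

In particular, $H^{\nonimm}_x$ is finite for general $x$. If the
projective scheme $H^{\Sing}_x$ had dimension two or more, it would
contain a complete curve avoiding this finite set, which is excluded
by case (1). Thus $d(G)\leq1$ for every $G$.

Finally, the points of $U_G$ which map to a singular point of their
own curve form a closed subset of dimension at most
$\dim G=\dim X+d(G)-1$. Its fiber over a general point of $X$ is
finite, and is empty if $d(G)=0$. The remaining assertions follow.
\end{proof}

The finiteness of the tangent morphism, the uniqueness of curves of
degree two through two points, and the characterization of $\P_n$ are
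derived from these bounds in \cite[sect.~3.2--3.4]{Keb02a}. We have
nothing to add to those deductions.

\subsection{An example in positive characteristic}

The arXiv version of \cite{Keb02a} states theorem~\ref{thm:bounds}
without the invertibility of $k$. However, if the characteristic $p$
divides $k$, the bundle $\O(kx)$ on a cuspidal cubic does not depend on
the smooth point $x$, so a curve may have no general point at all.
This does not affect theorem~\ref{thm:main}, where $(*)$ is a
hypothesis, but theorem~\ref{thm:bounds} can then fail.

To see this, let $X$ be the image of the injective morphism
$$
\varphi:\P_2\to\P(1,1,1,2),\qquad
[u:v:w]\mapsto[u^p:v^p:w^p:vw^{2p-1}+u^{p+1}w^{p-1}],
$$
and let $L$ be the pull-back of $\O(1)$ under the projection
$X\to\P_2$ to the first three coordinates. In the chart $w=1$, the
derivative of $\varphi$ along the line
$(u,v)=(u_0+\lambda t,\,v_0+\mu t)$ is $(0,0,\mu+\lambda u^p)$, which
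is not identically zero. So every line other than $w=0$ maps
birationally onto a curve of $L$-degree $p$. These curves satisfy the
assumptions~\ref{ass:H}, because the lines through a point of the
chart form a complete pencil. Yet for every $(u_0,v_0)$, the direction
$(\lambda,\mu)=(1,-u_0^p)$ gives a curve which is not immersed at
$\varphi(u_0,v_0)$. This violates conclusion (1) of
theorem~\ref{thm:bounds} for every $p$, and conclusion (2) for $p=2$.

\begin{thebibliography}{Keb02b}

\bibitem[B\u ad01]{Bad01}
L.~B\u adescu, \emph{Algebraic Surfaces}, Universitext, Springer, 2001.

\bibitem[CMS02]{CMS02}
K.~Cho, Y.~Miyaoka and N.~I.~Shepherd-Barron, \emph{Characterizations
of projective space and applications to complex symplectic manifolds},
Adv. Stud. Pure Math. \textbf{35} (2002), 1--88.

\bibitem[CS95]{CS95}
K.~Cho and E.~Sato, \emph{Smooth projective varieties with ample
vector bundle $\bigwedge^2T_X$ in any characteristic}, J. Math. Kyoto
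Univ. \textbf{35} (1995), 1--33.

\bibitem[Keb02a]{Keb02a}
S.~Kebekus, \emph{Families of singular rational curves}, J. Algebraic
Geom. \textbf{11} (2002), 245--256. Statements and numbering are cited
from arXiv:math/0004023.

\bibitem[Keb02b]{Keb02b}
S.~Kebekus, \emph{Projective bundles of singular plane cubics}, Math.
Nachr. \textbf{242} (2002). Numbering is cited from
arXiv:math/0009083.

\bibitem[KS06]{KS06}
S.~Kebekus and L.~Sol\'a Conde, \emph{Existence of rational curves on
algebraic varieties, minimal rational tangents, and applications}, in:
Global Aspects of Complex Geometry, Springer, 2006;
arXiv:math/0512487.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational Curves on Algebraic Varieties}, Ergeb.
Math. Grenzgeb. (3) \textbf{32}, Springer, 1996.

\bibitem[Mum61]{Mum61}
D.~Mumford, \emph{The topology of normal singularities of an algebraic
surface and a criterion for simplicity}, Publ. Math. IH\'ES
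\textbf{9} (1961), 5--22.

\end{thebibliography}

\end{document}
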